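\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\KL}[2]{\mathcal{D}_{\mathrm{KL}}(#1\,\|\,#2)}
\DeclareMathOperator{\Inf}{Inf}

\title{Optimal Sampling up to the Uniqueness Threshold\\ without Entropic Independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Anari, Jain, Koehler, Pham, and Vuong proved that $O_\delta(n\log n)$ single-site updates suffice to sample from the hardcore and Ising models on any $n$-vertex graph, whatever its maximum degree, when the parameters have a gap $\delta$ to the tree uniqueness threshold. We give a short, self-contained proof. It covers their balanced Glauber dynamics and the standard Glauber dynamics at once.

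Earlier proofs for the hardcore model upgrade spectral independence to an entropic form of independence, use this to lower the fugacity, and finish with a separate entropy inequality at low fugacity. We need none of these steps. We reveal the occupied vertices of a sample at random times and compare the rates at which they appear under the Gibbs measure and under an arbitrary measure. The difference of the rates satisfies a linear equation whose coefficients are influences in the Gibbs measure. Gr\"onwall's inequality then gives approximate tensorization of entropy.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a graph with $n$ vertices and maximum degree at most $\Delta\ge3$. The \emph{hardcore model} with fugacity $\lambda>0$ gives each independent set $\sigma\subseteq V$ the probability
\[ \mu(\sigma)\propto\lambda^{|\sigma|}. \]
The \emph{Ising model} with edge activity $\beta>0$ and external field $\lambda>0$ gives each $\sigma\subseteq V$, viewed as the set of plus spins, the probability
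\[ \mu(\sigma)\propto\lambda^{|\sigma|}\beta^{\,\#\{\text{edges with both ends or neither end in }\sigma\}}. \]
The \emph{Glauber dynamics} samples from either model by repeatedly choosing a uniformly random vertex and redrawing its state given all the others.

Below the uniqueness threshold of the $\Delta$-regular tree, correlations in the hardcore model decay \cite{Wei06}, and above it sampling is hard \cite{Sly10,SS12}. Spectral independence \cite{ALO20,CLV20} turned this decay into polynomial mixing of the Glauber dynamics. It later gave $O(n\log n)$ mixing for bounded degree \cite{CLV21} and an optimal spectral gap for all degrees \cite{CFYZ21}. Anari, Jain, Koehler, Pham, and Vuong \cite{AJKPV} reached $O(n\log n)$ for all degrees, using a \emph{balanced} variant of the chain in the hardcore case. Chen and Eldan \cite{CE22} and Chen, Feng, Yin, and Zhang \cite{CFYZ22} then treated the standard chain, and the former also simplified the argument considerably.

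In this paper we derive these mixing bounds directly from a bound on total influence, by differentiating one function of one variable. We also prove the influence bounds. Beyond calculus and elementary probability, we use only the chain rule and convexity of relative entropy, and Pinsker's inequality.

\subsection{Our results}

Fix $\delta\in(0,1)$. As in \cite{AJKPV}, the hardcore model and the Ising model are called \emph{$\delta$-unique} if, respectively,
\[
\lambda\le(1-\delta)\lambda_\Delta,\quad\text{where }\lambda_\Delta:=\frac{(\Delta-1)^{\Delta-1}}{(\Delta-2)^\Delta},
\qquad\text{and}\qquad
\frac{\Delta-2+\delta}{\Delta-\delta}\le\beta\le\frac{\Delta-\delta}{\Delta-2+\delta}.
\]
The balanced dynamics and approximate tensorization are defined in Section~\ref{sec:chains}.

\begin{theorem}\label{thm:hardcore}
The $\delta$-unique hardcore model $\mu$ satisfies approximate tensorization of entropy with a constant $C=(2/\delta)^{O(1)}$. Let $\nu_T$ be the law after $T$ rounds of either the standard or the $K$-balanced Glauber dynamics, started from any distribution $\nu$ on the support of $\mu$. Then
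\begin{equation}\label{eq:decay}
\KL{\nu_T}{\mu}\le e^{-T/(Cn)}\,\KL{\nu}{\mu}.
\end{equation}
Moreover, for every $\nu$ and $\eps\in(0,1)$, we have $d_{\mathrm{TV}}(\nu_T,\mu)\le\eps$ after $T=O(Cn\log(2n/\eps))$ rounds. The balanced chain makes at most $n+KT/(K-1)$ single-site updates in $T$ rounds.
\end{theorem}

\begin{theorem}\label{thm:ising}
The same conclusions hold for the $\delta$-unique Ising model with any external field $\lambda>0$, with $C=e^{O(1/\delta)}$.
\end{theorem}

All implied constants are absolute. They are large, and we have not tried to optimize them.

\begin{remark}
These statements contain the two main mixing theorems of \cite{AJKPV}, and \eqref{eq:decay} is the estimate from which that paper reads off the detailed form of its hardcore theorem. For the hardcore model the dependence on $1/\delta$ comes out polynomial, where the bound in \cite{CFYZ22} is exponential. We do not revisit the further results of \cite{AJKPV} on sublinear-time implementation, concentration, and field-dependent uniqueness for the Ising model.
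\end{remark}

\subsection{Techniques}

\paragraph{The earlier route.}
The hardcore proofs in \cite{AJKPV,CE22,CFYZ22} have three stages.
\begin{enumerate}
\item Spectral independence is upgraded to an entropy inequality for marginals, called restricted entropic independence, entropic stability, or product domination. This uses convex duality and requires control of the model under non-uniform fields, including fields that raise the fugacity.
\item A local-to-global argument, through blow-ups or a localization scheme, shows that a constant fraction of the entropy survives when the fugacity is lowered by a constant factor.
\item A separate theorem, such as the curvature bound of \cite{EHMT17}, supplies a modified log-Sobolev inequality at the lower fugacity.
\end{enumerate}
The simplest version we know is that of \cite{CE22}. We keep its underlying random process and replace all three stages by the following computation.

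\paragraph{A linear equation for birth rates.}
Draw a set from a distribution $\nu$ and reveal each of its elements at an independent uniform time in $[0,1]$. Given what has been revealed so far, a vertex $v$ appears at some rate $a_v$. Let $b_v$ be the corresponding rate for $\mu$. The relative entropy $\KL{\nu}{\mu}$ is the time integral of a divergence between $a$ and $b$. At time $1$ the rates are the single-site conditional odds, so their discrepancy at that time measures the entropy that a Glauber update removes. It therefore suffices to show that the discrepancy shrinks by at most a constant factor over time. This holds because, under $\nu$, the drift of $a_v-b_v$ is exactly
\[ -\sum_u(a_u-b_u)\,\nabla_ub_v, \]
where $\nabla_ub_v$ is the change in $b_v$ when $u$ appears. The matrix $(\nabla_ub_v)$ does not involve $\nu$. It is a rescaled influence matrix of $\mu$ under a pinning and a lower uniform field.

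\paragraph{Measuring the difference of the rates.}
Differentiating the entropic divergence between $a$ and $b$ produces an error quadratic in $a/b$, which entropy controls only when $a/b$ is bounded. A similar boundedness condition restricts the inequalities of \cite{AJKPV}. We instead track $\sum_v\Psi(a_v-b_v)$ for one even convex function $\Psi$. A linear drift with bounded row and column sums can reduce such a sum only at a bounded exponential rate, so no condition on $\nu$ is needed.

\subsection{Further related work}

The revealing process is the negative-fields localization of \cite{CE22}, which underlies the field dynamics of \cite{CFYZ21}. It is also a version of the Poisson--F\"ollmer process \cite{KL19}. The entropy formula and the martingale property of the rates in Lemma~\ref{lem:calculus} are known in that setting. Aryan, L\'opez-Rivera, and Shenfeld \cite{ALS24} use them to prove Wu's inequality \cite{Wu00} for the Poisson measure, in analogy with Lehec's proof of the Gaussian log-Sobolev inequality \cite{Leh13}. There the reference rate $b$ is constant. Handling an interacting reference measure by Gr\"onwall's inequality along a flow is the idea of the multiscale Bakry--\'Emery criterion of Bauerschmidt and Bodineau \cite{BB21}, for continuous spins. Our contribution is a discrete counterpart of that argument, made possible by the use of $\Psi(a-b)$.

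Chen and Wang \cite{CW26} use the same process, together with entropy conservation, to prove a Wu-type inequality for ultra-log-concave measures. G\"obel et al.\ \cite{GJMPPS26} give a short proof of a spectral gap under a related local matrix condition. On general graphs these conditions do not reach $\lambda_\Delta$. The degree-free entropy factorization of Guo and Pan \cite{GP26} depends on a lower bound for the marginals, and hardcore occupation probabilities are $O(1/\Delta)$ in the uniqueness regime.

The influence bounds in Sections~\ref{sec:hardcore} and~\ref{sec:ising} are essentially known. Their proofs follow Chen, Liu, and Vigoda \cite{CLV20}, using Weitz's recursion \cite{Wei06} and the potential of Li, Lu, and Yin \cite{LLY13}. The idea of integrating a field-dependent influence bound to get polynomial dependence on $1/\delta$ is taken from \cite{CCYZ25}.

\subsection{Organization}

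Section~\ref{sec:prelim} fixes notation and recalls how tensorization gives mixing. Section~\ref{sec:main} contains the main argument. Sections~\ref{sec:hardcore} and~\ref{sec:ising} check its hypotheses for the two models. Appendix~\ref{sec:appendix} proves three scalar inequalities.

\section{Preliminaries}\label{sec:prelim}

\subsection{Distributions and influences}

Throughout, $\mu$ is a distribution on $2^V$ whose support $\Omega$ is closed under taking subsets. Write $S+v$ for $S\cup\{v\}$. A vertex $v$ is \emph{available} for $S\in\Omega$ if $v\notin S$ and $S+v\in\Omega$. For $\theta\in(0,1]$ and $S\in\Omega$, define a distribution on subsets $\tau\subseteq V\setminus S$ by
\[ \mu_{\theta,S}(\tau)\propto\theta^{|\tau|}\mu(S\cup\tau). \]
Inside a probability, $v$ and $\bar v$ denote the events that $v$ is present and absent.

\begin{definition}[Total influence]
For a distribution $\pi$ on sets and a vertex $u$ with $0<\PP_\pi[u]<1$, let
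\[ \Inf_\pi(u):=\sum_{v\ne u}\bigl|\PP_\pi[v\mid u]-\PP_\pi[v\mid\bar u]\bigr|. \]
\end{definition}

Influences are derivatives. Suppose that $\pi(\sigma)$ is proportional to a fixed weight times $\prod_{v\in\sigma}x_v$, and let $R=\PP_\pi[u]/\PP_\pi[\bar u]$ be the \emph{odds} of $u$. Then $\partial\log R/\partial\log x_v=\PP_\pi[v\mid u]-\PP_\pi[v\mid\bar u]$, which equals $1$ for $v=u$. Now suppose that $R=x_u\prod_iF(R_i)$ identically in the fields $x_v$. Here $R_i$ is the odds of a vertex $u_i$ in a model $\pi_i$ that omits $u$ and whose fields are constant multiples of the $x_v$. Differentiating and summing over $v\neq u$ gives
\begin{equation}\label{eq:recursion}
\Inf_\pi(u)\le\sum_i\left|\frac{R_iF'(R_i)}{F(R_i)}\right|\bigl(1+\Inf_{\pi_i}(u_i)\bigr).
\end{equation}

\subsection{Markov chains and entropy}\label{sec:chains}

To \emph{update} $v$ is to redraw its state from $\mu$ given all other vertices. Let $P_v$ be the corresponding transition matrix. For a distribution $\nu$ on $\Omega$, put
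\[ D_v(\nu):=\KL{\nu}{\mu}-\KL{\nu P_v}{\mu}. \]
By the chain rule, $D_v(\nu)$ is the $\nu$-average of the relative entropy between the conditional laws of $v$ under $\nu$ and under $\mu$, given the other vertices. In particular $D_v(\nu)\ge0$.

\begin{definition}[Approximate tensorization]
The distribution $\mu$ satisfies \emph{approximate tensorization of entropy} with constant $C\ge1$ if $\KL{\nu}{\mu}\le C\sum_vD_v(\nu)$ for every distribution $\nu$ on $\Omega$.
\end{definition}

Round $j$ of the standard Glauber dynamics updates an independent uniform vertex $I_j$. For $K>1$, the \emph{$K$-balanced} dynamics of \cite{AJKPV} first updates every vertex once, in a fixed order. From then on it keeps a counter at each vertex, initially zero. Updating a vertex resets its counter and adds one to the counter of each neighbor. Round $j$ updates $I_j$ and then, as long as some counter exceeds $K\Delta$, updates the first such vertex.

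As observed in \cite{AJKPV}, there are at most $T/(K-1)$ forced updates in $T$ rounds. Indeed, the sum of the counters is nonnegative, rises by at most $\Delta$ at a random update, and falls by at least $(K-1)\Delta$ at a forced one. The only other property we use is that the forced updates in round $j$ are determined by $I_1,\dots,I_j$.

\begin{lemma}\label{lem:mixing}
If $\mu$ satisfies approximate tensorization with constant $C$, then both chains satisfy \eqref{eq:decay}. Suppose also that, for some $w\in(0,1]$ and $A\ge1$, we have $w\le\mu(S+v)/\mu(S)\le Aw$ whenever $v$ is available for $S$. Then, from any start, $d_{\mathrm{TV}}(\nu_T,\mu)\le\eps$ for all
\[ T\ge\lceil n\log(2n/\eps)\rceil+\lceil Cn\log(2An/\eps^2)\rceil. \]
\end{lemma}

\begin{proof}
Let $\xi_j$ be the law of the state after round $j$, conditional on $I_1,\dots,I_j$. It is obtained from $\xi_{j-1}P_{I_j}$ by further updates, and no update increases relative entropy. Hence
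\begin{equation}\label{eq:step}
\E\bigl[\KL{\xi_j}{\mu}\bigm|I_1,\dots,I_{j-1}\bigr]
\le\KL{\xi_{j-1}}{\mu}-\frac1n\sum_vD_v(\xi_{j-1})
\le\Bigl(1-\frac1{Cn}\Bigr)\KL{\xi_{j-1}}{\mu}.
\end{equation}
Since $\nu_T=\E\,\xi_T$, convexity gives \eqref{eq:decay}.

Next let $j=\lceil n\log(2n/\eps)\rceil$. With probability at least $1-\eps/2$, every vertex occurs among $I_1,\dots,I_j$. Condition on such a sequence. The last update of a vertex makes it present with probability at most $Aw$, so $\E_{\xi_j}|\sigma|\le Awn$. Also $\mu(\sigma)\ge w^{|\sigma|}(1+Aw)^{-n}$ on $\Omega$. Therefore
\[ \KL{\xi_j}{\mu}\le\E_{\xi_j}\log\frac1{\mu(\sigma)}\le Awn\Bigl(1+\log\frac1w\Bigr)\le An. \]
By \eqref{eq:step}, convexity, and Pinsker's inequality, the remaining rounds bring the conditional law within total variation distance $\eps/2$ of $\mu$.
\end{proof}

\section{Approximate tensorization from total influence}\label{sec:main}

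This section proves the following criterion.

\begin{theorem}\label{thm:criterion}
Let $w\in(0,1]$, let $A\ge1$, and let $\eta:[0,1]\to[0,\infty)$ be continuous. Suppose that for every $\theta\in(0,1]$, every $S\in\Omega$, and every $u$ available for $S$, the distribution $\pi=\mu_{\theta,S}$ satisfies
\begin{equation}\label{eq:hyp}
w\theta\le\PP_\pi[u]\le Aw\theta
\qquad\text{and}\qquad
\Inf_\pi(u)\le\theta\,\eta(\theta).
\end{equation}
Then $\mu$ satisfies approximate tensorization of entropy with constant
\[ C=10A(A+2)\exp\Bigl((A+1)\int_0^1\eta(\theta)\,d\theta\Bigr). \]
\end{theorem}

The constant does not depend on $w$, so the marginals may be arbitrarily small. Letting $\theta\to0$ in \eqref{eq:hyp} gives $w\le\mu(S+u)/\mu(S)\le Aw$. Thus \eqref{eq:hyp} implies both hypotheses of Lemma~\ref{lem:mixing}.

\subsection{Birth rates}

Fix a distribution $\nu$ on $\Omega$. By continuity, it is enough to treat $\nu$ that are positive on all of $\Omega$. For $t\in[0,1]$ and $S\subseteq V$, let
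\[ g_\nu(t,S):=\sum_{\sigma\supseteq S}\nu(\sigma)(1-t)^{|\sigma\setminus S|}, \]
and define $g_\mu$ in the same way. These polynomials in $t$ are positive on $[0,1]$ for $S\in\Omega$, and zero for $S\notin\Omega$. If we keep each element of $\sigma\sim\nu$ independently with probability $t$, we obtain $S$ with probability $t^{|S|}g_\nu(t,S)$. For a function $F$ on $[0,1]\times\Omega$, we accordingly write
\[ \E_tF:=\sum_{S\in\Omega}t^{|S|}g_\nu(t,S)\,F(t,S). \]
Thus $S=\emptyset$ at time $0$, and $S\sim\nu$ at time $1$. For $v$ available for $S$, define the \emph{birth rates} and their difference by
\[ a_v:=\frac{g_\nu(t,S+v)}{g_\nu(t,S)},\qquad b_v:=\frac{g_\mu(t,S+v)}{g_\mu(t,S)},\qquad d_v:=a_v-b_v. \]
Set all three to zero if $v$ is not available. Finally, put
\[ \nabla_uF(t,S):=F(t,S+u)-F(t,S),\qquad \LL F:=\partial_tF+\sum_ua_u\nabla_uF. \]
Here and below, a sum over vertices at a state $S$ runs over the vertices available for $S$.

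\begin{lemma}\label{lem:calculus}
Let $\varphi(a,b):=a\log(a/b)-a+b$. For every $F$ that is continuously differentiable in $t$, and every $v\in V$,
\begin{align}
\frac{d}{dt}\,\E_tF&=\E_t\,\LL F,\label{eq:forward}\\
\KL{\nu}{\mu}&=\int_0^1\E_t\sum_u\varphi(a_u,b_u)\,dt,\label{eq:entropy}\\
\LL d_v&=-\sum_ud_u\nabla_ub_v.\label{eq:linear}
\end{align}
\end{lemma}

\begin{proof}
We suppress $t$ from the notation. All three identities come from
\[ \partial_tg_\nu(S)=-\sum_ug_\nu(S+u)=-g_\nu(S)\sum_ua_u(S) \]
and its analogue for $\mu$. First, $q(S):=t^{|S|}g_\nu(S)$ satisfies
\[ \partial_tq(S)=\sum_{S',u:\ u\notin S',\ S'+u=S}q(S')a_u(S')-q(S)\sum_ua_u(S). \]
Multiplying by $F(S)$ and summing over $S$ gives \eqref{eq:forward}.

Second, $h:=\log(g_\nu/g_\mu)$ satisfies $\partial_th=\sum_u(b_u-a_u)$ and $\nabla_uh=\log(a_u/b_u)$. So $\LL h=\sum_u\varphi(a_u,b_u)$. Since $\E_0h=0$ and $\E_1h=\KL{\nu}{\mu}$, \eqref{eq:entropy} follows from \eqref{eq:forward}.

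Third, if $v$ is available for $S$, the quotient rule gives
\[
\partial_ta_v(S)=-\sum_{u\ne v}\frac{g_\nu(S+u+v)}{g_\nu(S)}+a_v(S)\sum_ua_u(S)=-\sum_ua_u(S)\,\nabla_ua_v(S).
\]
If $v$ is not available for $S$, it is not available for any $S+u$, and the two outer expressions vanish. Thus $\LL a_v=0$. In the same way $\partial_tb_v=-\sum_ub_u\nabla_ub_v$, so $\LL b_v=\sum_ud_u\nabla_ub_v$. Subtracting gives \eqref{eq:linear}.
\end{proof}

The rates have simple meanings. For $\theta=1-t>0$ and $v\notin S$, the definitions give
\begin{equation}\label{eq:marginals}
\theta a_v=\PP_{\nu_{\theta,S}}[v],\qquad\theta b_v=\PP_{\mu_{\theta,S}}[v].
\end{equation}
At $t=1$, the rates of an available $v$ are the conditional odds $\nu(S+v)/\nu(S)$ and $\mu(S+v)/\mu(S)$. The relative entropy between Bernoulli laws with odds $a$ and $b$ is $\kappa(a,b)/(1+a)$, where
\[ \kappa(a,b):=a\log\frac ab-(1+a)\log\frac{1+a}{1+b}. \]
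The pair $\{S,S+v\}$ has $\nu$-probability $\nu(S)(1+a_v)$, so
\begin{equation}\label{eq:endpoint}
\sum_{v\in V}D_v(\nu)=\E_1\sum_v\kappa(a_v,b_v).
\end{equation}

\subsection{Proof of Theorem \ref{thm:criterion}}

We compare \eqref{eq:entropy} with \eqref{eq:endpoint} through the even, convex, continuously differentiable function
\[ \Psi(x):=\int_0^{|x|}\log\Bigl(1+\frac{\min(y,1)}{w}\Bigr)\,dy. \]
It is quadratic up to scale $w$, grows like $x\log(x/w)$ up to scale $1$, and is linear afterwards. We need three scalar inequalities, which are proved in Appendix~\ref{sec:appendix}.

\begin{lemma}\label{lem:scalar}
Let $a>0$ and $w\le b\le Aw$. Then:
\begin{enumerate}
\item[(a)] $|\Psi'(x)\,y|\le\Psi(x)+\Psi(y)$ for all real $x,y$;
\item[(b)] $\varphi(a,b)\le4\bigl(1+\log_2(1/\theta)\bigr)\Psi(a-b)$ if $\theta\in(0,1]$ and $a,b\le1/\theta$;
\item[(c)] $\Psi(a-b)\le A(A+2)\,\kappa(a,b)$.
\end{enumerate}
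\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Fix $t<1$ and $S\in\Omega$, and write $\theta=1-t$ and $\pi=\mu_{\theta,S}$. By \eqref{eq:hyp} and \eqref{eq:marginals}, every available $v$ has $w\le b_v\le Aw$ and $a_v,b_v\le1/\theta$. For distinct available $u$ and $v$, \eqref{eq:marginals} also gives
\[ \theta\,\nabla_ub_v=\PP_\pi[v\mid u]-\PP_\pi[v]=\PP_\pi[\bar u]\,\bigl(\PP_\pi[v\mid u]-\PP_\pi[v\mid\bar u]\bigr). \]
The first equality shows that $\theta^2b_u\nabla_ub_v$ is the covariance of the events $u$ and $v$ under $\pi$. This is symmetric in $u$ and $v$, so $|\nabla_ub_v|\le A|\nabla_vb_u|$. The influence bound in \eqref{eq:hyp} therefore controls both row and column sums:
\begin{equation}\label{eq:sums}
\sum_{v:\,v\ne u}|\nabla_ub_v|\le\eta(\theta),\qquad\sum_{u:\,u\ne v}|\nabla_ub_v|\le A\,\eta(\theta).
\end{equation}

Convexity gives $\nabla_u\Psi(d_v)\ge\Psi'(d_v)\nabla_ud_v$. Hence, by \eqref{eq:linear},
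\[ \LL\Psi(d_v)\ge\Psi'(d_v)\,\LL d_v=-\sum_u\Psi'(d_v)\,d_u\,\nabla_ub_v\qquad\text{for every }v\in V. \]
The right side is zero if $v$ is not available. Otherwise $\nabla_vb_v=-b_v$, so the term $u=v$ contributes $b_vd_v\Psi'(d_v)\ge0$ and can be dropped. By Lemma~\ref{lem:scalar}(a) and \eqref{eq:sums},
\[
\sum_{v\in V}\LL\Psi(d_v)\ge-\sum_{u,v:\,u\ne v}|\nabla_ub_v|\bigl(\Psi(d_u)+\Psi(d_v)\bigr)\ge-(A+1)\,\eta(\theta)\sum_{v\in V}\Psi(d_v).
\]
Let $J(t):=\E_t\sum_{v\in V}\Psi(d_v)$, which is continuously differentiable on $[0,1]$. By \eqref{eq:forward}, we have shown that $J'(t)\ge-(A+1)\eta(1-t)J(t)$. Gr\"onwall's inequality gives
\[ J(t)\le e^{(A+1)\int_0^1\eta}\,J(1)\qquad\text{for all }t\in[0,1]. \]
Now \eqref{eq:entropy} and Lemma~\ref{lem:scalar}(b) yield
\[ \KL{\nu}{\mu}\le\int_0^14\Bigl(1+\log_2\frac1{1-t}\Bigr)J(t)\,dt\le10\,e^{(A+1)\int_0^1\eta}\,J(1), \]
because $4(1+1/\log2)<10$. Finally, the bounds $w\le b_v\le Aw$ persist at $t=1$, so Lemma~\ref{lem:scalar}(c) and \eqref{eq:endpoint} give $J(1)\le A(A+2)\sum_{v\in V}D_v(\nu)$.
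\end{proof}

\section{Sampling in the hardcore model}\label{sec:hardcore}

It remains to check \eqref{eq:hyp}. Since $(1+1/j)^{j+1}\le4$ for $j\ge1$, we have $\lambda_\Delta\le4/(\Delta-2)$. In particular,
\[ \lambda_\Delta\le4,\qquad\Delta\lambda_\Delta\le12,\qquad(\Delta+1)\lambda_\Delta\le16. \]

\begin{proposition}[cf.\ \cite{CLV20}]\label{prop:influence}
Let $\pi$ be the hardcore model on a graph $H$ of maximum degree at most $\Delta$, with fugacity $x=\rho\lambda_\Delta$, where $0<\rho<1$. Then $\Inf_\pi(u)\le120\rho/(1-\rho)$ for every vertex $u$.
\end{proposition}

\begin{proof}
Let $u_1,\dots,u_k$ be the neighbors of $u$, and let $\pi_i$ be the hardcore model on $H_i:=H-\{u,u_1,\dots,u_{i-1}\}$. Write $p,R$ for the probability and odds of $u$ under $\pi$, and $p_i,R_i$ for those of $u_i$ under $\pi_i$. With $Z$ the partition function, and for arbitrary vertex fugacities $x_v$,
\[ R=x_u\frac{Z(H-\{u,u_1,\dots,u_k\})}{Z(H-u)}=x_u\prod_{i=1}^k\frac{Z(H_i-u_i)}{Z(H_i)}=x_u\prod_{i=1}^k(1-p_i). \]
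Since $1-p_i=1/(1+R_i)$, inequality \eqref{eq:recursion} becomes
\begin{equation}\label{eq:hc-recursion}
\Inf_\pi(u)\le\sum_ip_i\bigl(1+\Inf_{\pi_i}(u_i)\bigr).
\end{equation}
From now on all fugacities equal $x$, so $p$, $R$, and the $p_i$ are at most $x\le4$.

Suppose first that $k\le m:=\Delta-1$, and set $s=\frac1m\sum_ip_i$. The AM--GM inequality gives $R\le x(1-s)^m$. We also have
\[ (1-s)^m(m^2s-1)\le\frac{(m-1)^{m+1}}{m^m}=\frac1{\lambda_\Delta}. \]
This is trivial if $m^2s\le1$. Otherwise it is AM--GM for $m$ copies of $m(1-s)$ and one copy of $m^2s-1$, whose mean is $m-1$. Thus $R(m^2s-1)\le\rho$, and Cauchy--Schwarz gives
\[ \Bigl(\sum_i\sqrt{p\,p_i}\Bigr)^2\le p\,m^2s=\frac{R\,m^2s}{1+R}\le\frac{R+\rho}{1+R}\le1-\frac{1-\rho}5\le\Bigl(1-\frac{1-\rho}{10}\Bigr)^2. \]
We claim that $\sqrt p\,(1+\Inf_\pi(u))\le Q:=10\sqrt x/(1-\rho)$ whenever $u$ has degree at most $m$. Each $u_i$ has degree at most $m$ in the smaller graph $H_i$. So by \eqref{eq:hc-recursion} and induction on the number of vertices,
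\[ \sqrt p\,\bigl(1+\Inf_\pi(u)\bigr)\le\sqrt x+Q\sum_i\sqrt{p\,p_i}\le\sqrt x+Q\Bigl(1-\frac{1-\rho}{10}\Bigr)=Q. \]
For a vertex $u$ of any degree, the claim still applies to each $u_i$ in $H_i$. Then \eqref{eq:hc-recursion} gives $\Inf_\pi(u)\le\Delta\sqrt x\,Q=10\Delta x/(1-\rho)\le120\rho/(1-\rho)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hardcore}]
The distribution $\pi=\mu_{\theta,S}$ is the hardcore model with fugacity $\theta\lambda$ on the subgraph induced by the vertices available for $S$. In this model, $\PP_\pi[u]$ equals $\theta\lambda$ times the probability that $u$ and all its neighbors are absent. Each vertex is absent with probability at least $1/(1+\lambda)\ge e^{-\lambda}$, whatever the states of the others. Hence
\[ e^{-16}\theta\lambda\le\PP_\pi[u]\le\theta\lambda. \]
By Proposition~\ref{prop:influence} with $\rho\le(1-\delta)\theta$, hypothesis \eqref{eq:hyp} therefore holds with
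\[ w=e^{-16}\lambda,\qquad A=e^{16},\qquad\eta(\theta)=\frac{120(1-\delta)}{1-(1-\delta)\theta}. \]
Since $\int_0^1\eta=120\log(1/\delta)$, Theorem~\ref{thm:criterion} gives $C=(2/\delta)^{O(1)}$. Lemma~\ref{lem:mixing} and the count of forced updates preceding it give the remaining assertions.
\end{proof}

\section{Sampling in the Ising model}\label{sec:ising}

Exchanging plus and minus spins if necessary, we assume that $\lambda\le1$. Let $B=\max(\beta,1/\beta)$. The $\delta$-uniqueness condition gives $B\le(\Delta-\delta)/(\Delta-2+\delta)\le\Delta/(\Delta-2)$, and hence
\begin{equation}\label{eq:B}
\frac{B-1}{B+1}\le\frac{1-\delta}{\Delta-1},\qquad B-\frac1B\le\frac8\Delta,\qquad B^\Delta\le27.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:ising}]
First let $\pi$ be an Ising model with edge activity $\beta$ and arbitrary positive fields $x_v$, on a graph $H$ of maximum degree at most $\Delta$. Let $u$ have neighbors $u_1,\dots,u_k$. For $0\le i\le k$, let $Z_i$ be the partition function of $H-u$ with an extra factor $\beta^{\one[u_j\in\sigma]}$ for each $j\le i$ and $\beta^{\one[u_j\notin\sigma]}$ for each $j>i$. Omitting the factor for $j=i$ defines an Ising model $\pi_i$ on $H-u$, in which the fields at the other $u_j$ are multiplied by $\beta^{\pm1}$. If $R_i$ is the odds of $u_i$ under $\pi_i$, then the odds of $u$ under $\pi$ is
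\[ R=x_u\frac{Z_k}{Z_0}=x_u\prod_{i=1}^k\frac{Z_i}{Z_{i-1}}=x_u\prod_{i=1}^kF(R_i),\qquad F(r):=\frac{\beta r+1}{r+\beta}. \]
The product $(\beta r+1)(r+\beta)$ is at least $(\beta+1)^2r$ and at least $\beta$. So by \eqref{eq:B},
\begin{equation}\label{eq:ising-factor}
\left|\frac{rF'(r)}{F(r)}\right|=\frac{|\beta^2-1|\,r}{(\beta r+1)(r+\beta)}\le\min\Bigl\{\frac{1-\delta}{\Delta-1},\ \frac{8r}\Delta\Bigr\}.
\end{equation}
The first bound, \eqref{eq:recursion}, and induction on the number of vertices show that $1+\Inf_\pi(u)\le1/\delta$ whenever $u$ has degree at most $\Delta-1$.

Now take $\pi=\mu_{\theta,S}$. This is the Ising model on $G-S$ in which a vertex with $j$ neighbors in $S$ has field $\theta\lambda\beta^j$. Given all other vertices, the odds of any vertex lie between $\theta\lambda B^{-\Delta}$ and $\theta\lambda B^{\Delta}$. Therefore
\[ \theta\lambda/28\le\PP_\pi[u]\le27\,\theta\lambda. \]
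The field at $u_i$ is the same in $\pi_i$ as in $\pi$, so likewise $R_i\le27\theta$. Each $u_i$ has degree at most $\Delta-1$ once $u$ is removed. Hence \eqref{eq:recursion} and the second bound in \eqref{eq:ising-factor} give
\[ \Inf_\pi(u)\le\Delta\cdot\frac{8\cdot27\,\theta}{\Delta}\cdot\frac1\delta=\frac{216\,\theta}\delta. \]
Thus \eqref{eq:hyp} holds with $w=\lambda/28$, $A=756$, and $\eta\equiv216/\delta$. Theorem~\ref{thm:criterion} and Lemma~\ref{lem:mixing} complete the proof.
\end{proof}

\appendix
\section{Deferred proof from Section \ref{sec:main}}\label{sec:appendix}

\begin{proof}[Proof of Lemma~\ref{lem:scalar}]
On $[0,\infty)$, the derivative $\Psi'(x)=\log(1+\min(x,1)/w)$ is concave and vanishes at $0$. Hence
\begin{equation}\label{eq:doubling}
x\Psi'(x)\le2\Psi(x)\qquad\text{for }x\ge0.
\end{equation}

(a) Since $\Psi$ is even, we may take $x,y\ge0$. Convexity gives $\Psi'(x)y\le\Psi(y)-\Psi(x)+x\Psi'(x)$. Now apply \eqref{eq:doubling}.

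(b) Let $x=|a-b|\le1/\theta$. If $a\ge b$, then $\varphi(a,b)=\int_b^a\log(y/b)\,dy\le x\log(1+x/b)$. If $a<b$, then $\log(a/b)\le a/b-1$ gives $\varphi(a,b)\le x^2/b$, which is at most $2x\log(1+x/b)$ because $x/b\le1$. In both cases
\[ \varphi(a,b)\le2x\log(1+x/w). \]
For $x\le1$ the logarithm equals $\Psi'(x)$. For $x>1$ it is at most $\Psi'(x)+\log(1/\theta)$, and $\Psi'(x)\ge\log2$. So it is always at most $(1+\log_2(1/\theta))\Psi'(x)$, and \eqref{eq:doubling} gives the claim.

(c) As functions of $a$, both $\Psi(a-b)$ and $\kappa(a,b)$ vanish at $a=b$ together with their first derivatives, and these derivatives are locally Lipschitz. It therefore suffices to compare second derivatives where $|a-b|\ne1$. We have $\partial_a^2\kappa(a,b)=1/(a(1+a))$. If $|a-b|>1$, then $\Psi''(a-b)=0$. If $|a-b|<1$, then $a\le A(w+|a-b|)$ and $1+a\le A+2$, so
\[ \Psi''(a-b)=\frac1{w+|a-b|}\le\frac{A(A+2)}{a(1+a)}.\qedhere \]
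\end{proof}

\end{document}
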